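\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{AssumptionStar}{Assumption $(\star)$}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\Onr}{\mathcal{O}^{\mathrm{nr}}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Ybar}{Y_{\bar k}}
\newcommand{\Het}[1]{H^{#1}_{\mathrm{\acute{e}t}}}
\newcommand{\Hcris}[1]{H^{#1}_{\mathrm{cris}}}
\newcommand{\HdR}[1]{H^{#1}_{\mathrm{dR}}}
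\newcommand{\isomto}{\overset{\sim}{\longrightarrow}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spe}{sp}

\title[The N\'eron--Ogg--Shafarevich Criterion for K3 Surfaces]{A Short Proof of the N\'eron--Ogg--Shafarevich Criterion for K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chiarellotto, Lazda and Liedtke proved that a K3 surface which potentially admits a Kulikov model has good reduction exactly when its second cohomology is unramified (or crystalline) and isomorphic to that of its canonical reduction. We give a short proof of both the $\ell$-adic and the $p$-adic statement. We choose a smooth model over the maximal unramified extension that minimizes one intersection number, and show by a positivity argument that it descends. This needs no Weyl groups, no non-abelian cohomology and no case analysis. It also shows that it is enough to compare the dimensions of the two spaces of Tate classes.
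\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a Henselian discretely valued field $K$ of characteristic $0$, with valuation ring $\OO_K$ and perfect residue field $k$ of characteristic $p\geq0$. We write $G_K$ and $G_k$ for the absolute Galois groups, and $K_0=W(k)[1/p]$ when $p>0$.

\subsection{Good reduction}
A smooth proper variety over $K$ has \emph{good reduction} if it is the generic fiber of a smooth proper algebraic space over $\OO_K$. Its $\ell$-adic cohomology is then unramified for $\ell\neq p$. Serre and Tate \cite{ST68} proved the converse for Abelian varieties. For K3 surfaces, the converse has been studied under the following form of potential semi-stable reduction.

\begin{AssumptionStar}
Over some finite extension $L/K$, the K3 surface $X$ has a \emph{Kulikov model}: a regular algebraic space, proper and flat over $\OO_L$, with generic fiber $X_L$, reduced strict normal crossing special fiber, and trivial relative canonical sheaf.
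\end{AssumptionStar}

\subsection{The canonical reduction}
Suppose that $X$ satisfies $(\star)$ and that $\Het{2}(X_{\Kbar},\QQ_\ell)$ is unramified for some $\ell\neq p$. Building on \cite{Mat15}, Liedtke and Matsumoto \cite{LM18} showed that $X$ acquires good reduction over a finite unramified extension, which cannot always be taken trivial. Over $\OO_K$ itself they constructed a model whose special fiber has only rational double points. The minimal resolution of that fiber is a K3 surface $Y$ over $k$, called the \emph{canonical reduction} of $X$. It is also defined when $\Het{2}(X_{\Kbar},\QQ_p)$ is crystalline, see Proposition \ref{prop: cris unr}.

\subsection{The criterion}
Our aim is a new proof of the main theorem of \cite{CLL19}.

\begin{Theorem}[Chiarellotto, Lazda, Liedtke]\label{thm: main}
For a K3 surface $X$ over $K$ that satisfies $(\star)$, conditions {\rm(1)} and {\rm(2)} below are equivalent. If $p>0$, they are also equivalent to {\rm(3)}.
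\begin{enumerate}
\item $X$ has good reduction over $K$.
\item For one (resp.\ every) prime $\ell\neq p$, the representation $\Het{2}(X_{\Kbar},\QQ_\ell)$ is unramified, and isomorphic to $\Het{2}(\Ybar,\QQ_\ell)$ as a $G_k$-module.
\item The representation $\Het{2}(X_{\Kbar},\QQ_p)$ is crystalline, and the $F$-isocrystal $\DD_{\mathrm{cris}}(\Het{2}(X_{\Kbar},\QQ_p))$ is isomorphic to $\Hcris{2}(Y/K_0)$.
\end{enumerate}
\end{Theorem}

We use these isomorphisms only to count Tate classes. For $\ell\neq p$ put
$$
t_\ell(X)=\dim\Het{2}(X_{\Kbar},\QQ_\ell(1))^{G_K},\qquad
t_\ell(Y)=\dim\Het{2}(\Ybar,\QQ_\ell(1))^{G_k}.
$$
If $p>0$, let $t_p(X)$ and $t_p(Y)$ be the $\QQ_p$-dimensions of the subspaces of the two $F$-isocrystals in (3) on which the Frobenius $\varphi$ acts as $p$. We prove the following sharper statement.

\begin{Theorem}\label{thm: numerical}
Let $X$ be a K3 surface over $K$ that satisfies $(\star)$, with $\Het{2}(X_{\Kbar},\QQ_\ell)$ unramified for some $\ell\neq p$. Then the integer $t_\ell(Y)-t_\ell(X)$ is the same for all primes $\ell$, including $\ell=p$ if $p>0$. It is non-negative, and it vanishes if and only if $X$ has good reduction over $K$.
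\end{Theorem}

\subsection{The idea of the proof}
Every smooth model $\cX$ over the maximal unramified extension has special fiber $\Ybar$. So it specializes a cohomology class $v$ on $X$ to a class $v_\cX$ on $\Ybar$. If $v$ is Galois invariant, then comparing $\cX$ with its conjugate under $\sigma\in G_k$ gives
$$
\sigma(v_\cX)=v_\cX+\sum_i(v_\cX\cdot C_i)\,C_i'.
$$
Here the $C_i$ and $C_i'$ are curves on $\Ybar$, and the sum is empty exactly when $\sigma$ extends to $\cX$. Let $h$ be an ample class on $Y$. Take $v$ general among the invariant classes that specialize to real divisor classes, and choose $\cX$, from a suitable family, with $v_\cX\cdot h$ minimal. Then all $v_\cX\cdot C_i$ are non-negative, since otherwise a flop would lower $v_\cX\cdot h$. Intersecting the formula with $h$ now shows that $v_\cX$ is invariant. Hence this one model sends all invariant classes to invariant classes. If the dimensions agree, then $h$ itself comes from an invariant class, and the formula for that class forces the sum to be empty.

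\subsection{Relation to earlier work}
The proof in \cite{CLL19} shows that birational maps between models act through a Weyl group $\mathcal W$, and attaches to $X$ a class in $H^1(G_k,\mathcal W)$. It then shows that the reflection representation detects the vanishing of this class. These steps use the folding of Dynkin diagrams, inverses of Cartan matrices, the classification of involutions in Weyl groups, and a computer calculation for $D_4$. Zhao \cite{Zha25} adapts the same method to other finite group actions and to Enriques surfaces. Here, all of this is replaced by Proposition \ref{prop: key}. We do not construct the cohomology class, which is a finer invariant than ours. We have not found Theorem \ref{thm: numerical} in the literature.

We start from the same results as \cite{CLL19}, namely those of \cite{Mat15, LM18} and the comparison theorems. They are recalled in Section \ref{sec: generalities}. No result of \cite{CLL19} is assumed. Lemma \ref{lem: graph}, Proposition \ref{prop: cris unr} and Proposition \ref{prop: flop} have counterparts there, and we prove them below.

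Several ideas are borrowed. Specializing the graph of an isomorphism goes back to Matsusaka and Mumford \cite{MM64}, and the effectivity of the extra components is exploited in \cite{BR75, LM18, CLL19}. Our flops are the elementary modifications of \cite{BR75}. As in \cite[Proposition 4.2]{LM18}, they are built with Koll\'ar's involution \cite{Kol89}. Finally, the choice of $\cX$ imitates a familiar device from the theory of reflection groups, that of moving a general vector of a subspace into the fundamental chamber.

\section*{Notations and Conventions}

Throughout, $X$ is a K3 surface over $K$. Extensions of $K$ are taken inside a fixed algebraic closure $\Kbar$, with residue field $\bar k$. We also use the following notation.
$$
\begin{array}{ll}
\pi & \text{a uniformizer of }\OO_K\\
K^{\mathrm{nr}},\ \Onr & \text{the maximal unramified extension and its valuation ring}\\
G & \text{the group }G_k=\mathrm{Gal}(K^{\mathrm{nr}}/K)\\
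k_L,\ L_0 & \text{the residue field of a finite extension }L/K\text{, and }W(k_L)[1/p]
\end{array}
$$
Completion does not change $G_K$. Whenever we use $p$-adic Hodge theory, we assume $p>0$ and tacitly pass to the completion.

\section{Generalities}\label{sec: generalities}

This section states the results that we quote, and describes how the comparison isomorphisms depend on the model.

\subsection{Models}
A \emph{model} of $X_L$ is a proper flat algebraic space over $\OO_L$ whose generic fiber is identified with $X_L$. We write $\cX=\cX'$ if the identity of $X_L$ extends to an isomorphism of models. The special fiber of a smooth model is a K3 surface, and in particular a projective scheme. If $L/K$ is Galois and $\sigma\in G_K$, then base change along $\sigma$ turns a model $\cX$ of $X_L$ into another model $\sigma\cX$ of $X_L$.

\begin{Theorem}[{\cite[Theorem 1.3 and Proposition 4.5]{LM18}}]\label{thm: LM}
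Assume that $X$ satisfies $(\star)$ and that $\Het{2}(X_{\Kbar},\QQ_\ell)$ is unramified for some $\ell\neq p$.
\begin{enumerate}
\item $X$ has a projective model $\cP$ over $\OO_K$ whose special fiber has at worst rational double points and is minimally resolved by a K3 surface $Y$.
\item For every ample line bundle $\cL$ on $X$, there are a finite unramified extension $L/K$ and a smooth model of $X_L$ on whose special fiber the specialization of $\cL$ is nef.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[Matsumoto]\label{thm: Mat}
Assume that $K$ is complete, that $p>0$, and that $X$ satisfies $(\star)$. If $\Het{2}(X_{\Kbar},\QQ_p)$ is crystalline, then $X$ has good reduction over a finite extension of $K$.
\end{Theorem}

\begin{Remark}
In place of $(\star)$, \cite[Theorem 1.1]{Mat15} assumes a bound on the degree of a polarization, whose role is to produce a Kulikov model. The form above is the one used in \cite{CLL19}. It also follows from Theorem \ref{thm: LM} and \cite[\S5]{Tak20}, where the Kuga--Satake construction is used to show that crystalline $H^2$ and unramified $H^2$ are equivalent for every K3 surface.
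\end{Remark}

\subsection{Comparison isomorphisms}\label{subsec: comparison}
Let $L/K$ be a finite Galois extension, and let $\cX$ be a smooth model of $X_L$ with special fiber $S$. For $\ell\neq p$, smooth and proper base change gives a $G_L$-equivariant isometry
$$
\spe_\cX:\Het{2}(X_{\Kbar},\QQ_\ell)\isomto\Het{2}(S_{\bar k},\QQ_\ell),
$$
compatible with the specialization of line bundles.

For the $p$-adic analogue we recall Chow's lemma \cite[I, \S5.7]{RG71}: a proper flat algebraic space over $\OO_L$ with projective generic fiber becomes a projective scheme after a blow-up centered in the special fiber. Thus the formal completion of $\cX$, which is a smooth proper formal scheme, has generic fiber $X_L^{\mathrm{an}}$. By \cite[Theorem 1.1]{BMS18}, the $G_L$-representation $\Het{2}(X_{\Kbar},\QQ_p)$ is crystalline, and there is an isomorphism of $F$-isocrystals
$$
\spe_\cX:\DD_L:=\big(\Het{2}(X_{\Kbar},\QQ_p)\otimes B_{\mathrm{cris}}\big)^{G_L}\isomto\Hcris{2}(S/L_0).
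$$
After extending scalars to $L$, it becomes the composite
$$
\DD_L\otimes_{L_0}L\;\cong\;\HdR{2}(X/K)\otimes_KL\;\cong\;\Hcris{2}(S/L_0)\otimes_{L_0}L,
$$
see \cite[Theorem 13.1]{BMS18} and \cite[\S11]{IIK21}. The first map is the de Rham comparison isomorphism, which is $G_K$-equivariant and independent of $\cX$. The second is the Berthelot--Ogus isomorphism for $\cX$ \cite[Theorem 2.4]{BO83}.

In both theories, transport of structure gives
\begin{equation}\label{eq: transport}
\spe_{\sigma\cX}(\sigma v)=\sigma(\spe_\cX(v))\qquad(\sigma\in G_K),
\end{equation}
where $\sigma$ on the right maps the cohomology of $S$ to that of its conjugate.

\subsection{Change of model}
Let $\cX$ and $\cX'$ be smooth models of $X_L$, with special fibers $S$ and $S'$. Let $\Gamma\subset\cX\times_{\OO_L}\cX'$ be the closure of the diagonal of $X_L$. It is flat over $\OO_L$, and its special fiber $\Gamma_0$ defines an effective $2$-cycle on $S\times S'$. The two projections of $\Gamma$ are proper birational maps to normal spaces, so they are isomorphisms over the generic points of $S$ and $S'$. In particular, $\Gamma_0$ has degree one over both factors.

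\begin{Lemma}\label{lem: graph}
In $\ell$-adic and in crystalline cohomology, $\spe_{\cX'}\circ\spe_\cX^{-1}$ is the map induced by the correspondence $\Gamma_0$.
\end{Lemma}

This is standard for projective models. To handle algebraic spaces we pull back to a projective scheme, as is done in equal characteristic in \cite[\S1]{CLL22}.

\begin{proof}
The $\ell$-adic case is \cite[Lemma 5.6]{LM18}. In the crystalline case, put $\cZ=\cX\times_{\OO_L}\cX'$, with special fiber $\cZ_0$. The Berthelot--Ogus isomorphisms respect pull-backs, cup products and traces. So it suffices to show that the one for $\cZ$ matches the cycle classes of the two fibers of $\Gamma$. Each of these classes is $-c_2$ of the structure sheaf \cite{GM87}.

For $n\geq1$, let a subscript $n$ denote reduction modulo $p^n$. A suitable $p$-power of an ample line bundle on $\cZ_0$ lifts to $\cZ_n$, so $\cZ_n$ is a projective scheme. By flatness of $\Gamma$, the sheaf $\OO_{\Gamma_n}$ is the derived restriction of the perfect complex $\OO_\Gamma$, and so it has a finite resolution by vector bundles. The de Rham Chern classes $c_2(\OO_{\Gamma_n})$ therefore define an element
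$$
\gamma\in\varprojlim_n\HdR{4}\big(\cZ_n/(\OO_L/p^n)\big)=\HdR{4}(\cZ/\OO_L)=\Hcris{4}(\cZ_1/\OO_L),
$$
which is the crystalline Chern class $c_2(\OO_{\Gamma_1})$ of \cite{BI70}.

We first compare $\gamma$ with the special fiber. For $m\gg0$, the power $F^m$ of the absolute Frobenius of $\cZ_1$ factors through a map $\rho:\cZ_1\to\cZ_0$. By construction, the Berthelot--Ogus isomorphism matches $\varphi^m(x)$ with $\rho^*x$ for $x\in\Hcris{4}(\cZ_0/L_0)$. Pulling back a complex of vector bundles by $F$ multiplies $c_2$ by $p^2$. So for $x=c_2(\OO_{\Gamma_0})$ these two classes are $p^{2m}x$ and $p^{2m}\gamma$. Thus $\gamma$ corresponds to $c_2(\OO_{\Gamma_0})$.

For the generic fiber, let $q:\cZ'\to\cZ$ be a blow-up as in Chow's lemma. Then $\mathbf{L}q^*\OO_\Gamma$ is represented by a bounded complex of vector bundles, and has a second Chern class in $H^4(\cZ',\Omega^\bullet_{\cZ'/\OO_L})$. This class agrees with $q^*\gamma$ on every $\cZ'_n$, so it equals $q^*\gamma$ by the theorem on formal functions. Since $q$ is an isomorphism on generic fibers, $\gamma$ restricts to $c_2(\OO_{\Gamma_L})$.
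\end{proof}

\subsection{Crystalline representations}
We can now show that the canonical reduction is defined in case (3) of Theorem \ref{thm: main}.

\begin{Proposition}\label{prop: cris unr}
Assume that $p>0$, that $X$ satisfies $(\star)$, and that $\Het{2}(X_{\Kbar},\QQ_p)$ is crystalline. Then $\Het{2}(X_{\Kbar},\QQ_\ell)$ is unramified for all $\ell\neq p$.
\end{Proposition}

\begin{proof}
We may assume that $K$ is complete. By Theorem \ref{thm: Mat}, there is a smooth model $\cX$ over a finite Galois extension $L/K$. Let $\sigma$ lie in the inertia group of $K$. Then $\cX$ and $\cX'=\sigma^{-1}\cX$ have the same special fiber $S$. By \eqref{eq: transport} and Lemma \ref{lem: graph}, the correspondence $\Gamma_0$ acts on $H^2(S)$ as $\spe_\cX\circ\,\sigma\circ\spe_\cX^{-1}$ in both theories. The Lefschetz formula shows that $\sigma$ has the same trace on $\Het{2}(X_{\Kbar},\QQ_\ell)$ and on $\DD_L$, namely $(\Gamma_0\cdot\Delta_S)-2$.

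Since $\sigma$ acts trivially on $\DD_L=\DD_K\otimes_{K_0}L_0$, this trace is the dimension $22$. On $\Het{2}(X_{\Kbar},\QQ_\ell)$ the inertia group of $L$ acts trivially, so $\sigma$ acts with finite order. Hence it acts as the identity.
\end{proof}

\section{Smooth models over the maximal unramified extension}\label{sec: models}

From here until the end of the proof of Theorem \ref{thm: numerical}, we assume the hypotheses of Theorem \ref{thm: LM}, and fix $\cP$ and $Y$ as given there. Unless stated otherwise, \emph{smooth model} now means smooth model of $X_{K^{\mathrm{nr}}}$ over $\Onr$. Each of these is defined over a finite unramified extension, so Section \ref{sec: generalities} applies to it.

\subsection{The special fiber}
We recall the argument of Matsusaka and Mumford \cite{MM64}.

\begin{Lemma}\label{lem: MM}
For every smooth model $\cX$, the birational map $\cP_{\Onr}\dashrightarrow\cX$ induces an isomorphism from $\Ybar$ to the special fiber of $\cX$.
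\end{Lemma}

\begin{proof}
By Abhyankar's theorem, exceptional divisors over an excellent regular scheme are ruled \cite[Theorem VI.1.2]{Kol96}. Suppose that the special fiber of $\cP_{\Onr}$ were exceptional over $\cX$. Applying the theorem to an \'etale chart of $\cX$, we would find a ruled surface that dominates $\Ybar$ separably. This is impossible, as $\Ybar$ has a non-zero $2$-form. So the map of special fibers is birational, and a birational map of K3 surfaces is an isomorphism.
\end{proof}

We use the lemma to identify all special fibers with $\Ybar$. The birational map between two smooth models then induces the identity of $\Ybar$. Since $\cP$ is defined over $\OO_K$, the map $\sigma$ on the right of \eqref{eq: transport} becomes the usual action of $G$ on the cohomology of $\Ybar$. For the same reason, a smooth model over $\OO_K$, if there is one, has special fiber $Y$.

\subsection{The transition formula}
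To treat all primes together, we define $\QQ_\ell$-vector spaces with $G$-action by
$$
\begin{array}{lll}
V_X=\Het{2}(X_{\Kbar},\QQ_\ell(1)), & V_Y=\Het{2}(\Ybar,\QQ_\ell(1)) & (\ell\neq p),\\[1mm]
V_X=\varinjlim_L\DD_L^{\varphi=p}, & V_Y=\varinjlim_L\Hcris{2}(Y_{k_L}/L_0)^{\varphi=p} & (\ell=p),
\end{array}
$$
where $L$ runs through the finite unramified Galois extensions of $K$. In each case $t_\ell(X)=\dim V_X^G$ and $t_\ell(Y)=\dim V_Y^G$. A smooth model $\cX$ gives an isomorphism $\spe_\cX:V_X\to V_Y$, which we write as $v\mapsto v_\cX$. Formula \eqref{eq: transport} now reads
\begin{equation}\label{eq: galois}
(\sigma v)_{\sigma\cX}=\sigma(v_\cX)\qquad(\sigma\in G).
\end{equation}
Put $M=\Pic(\Ybar)$. The cup product on $V_Y$ extends the non-degenerate intersection form on $M$, so $V_Y=(M\otimes\QQ_\ell)\oplus M^\perp$.

\begin{Proposition}\label{prop: formula}
Let $\cX$ and $\cX'$ be smooth models. There are $r\geq0$ and integral curves $C_i,C_i'\subset\Ybar$, with repetitions allowed, such that $\Gamma_0=\Delta+\sum_{i=1}^rC_i\times C_i'$ as cycles. Consequently, for every $\ell$ and every $v\in V_X$,
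\begin{equation}\label{eq: formula}
v_{\cX'}=v_\cX+\sum_{i=1}^r(v_\cX\cdot C_i)\,C_i'.
\end{equation}
If $r=0$, then $\cX=\cX'$.
\end{Proposition}

\begin{proof}
By our identifications, the diagonal $\Delta$ is a component of $\Gamma_0$. Since $\Gamma_0$ has degree one over both factors, $\Delta$ has multiplicity one and no other component dominates a factor. Every other component is therefore a product of two curves. Lemma \ref{lem: graph} gives \eqref{eq: formula}. If $r=0$, then both projections of $\Gamma$ are finite and birational, hence isomorphisms.
\end{proof}

\begin{Corollary}\label{cor: lattice}
The lattice $N=\{v\in V_X: v_\cX\in M\}$ is independent of $\cX$ and stable under $G$. As a $G$-module it is independent of $\ell$, and
$$
t_\ell(Y)-t_\ell(X)=\rk M^G-\rk N^G.
$$
\end{Corollary}

\begin{proof}
By \eqref{eq: formula}, all transition maps $v_\cX\mapsto v_{\cX'}$ preserve $M$ and are the identity on $M^\perp$. So the preimages $N$ and $N'$ of $M$ and $M^\perp$ do not depend on $\cX$, and neither does the isomorphism $N'\to M^\perp$. By \eqref{eq: galois}, both preimages are stable under $G$, and this isomorphism is equivariant. Thus $V_X\cong(N\otimes\QQ_\ell)\oplus M^\perp$ as $G$-modules, and we take invariants.

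Finally, identify $N$ with $M$ by means of one model $\cX$. Then $\sigma$ acts on $N$ as it does on $M$, followed by the transition map from $\sigma\cX$ to $\cX$. This description does not involve $\ell$.
\end{proof}

\section{Nef models and flops}\label{sec: flops}

By Corollary \ref{cor: lattice}, we may now work with a single prime $\ell\neq p$. Fix an ample line bundle $\cL$ on $X$, with class $\lambda\in N^G$. We call a smooth model $\cX$ \emph{nef} if $\lambda_\cX$ is nef. (These are the $\cL$-terminal models of \cite{CLL19}.) Nef models exist by Theorem \ref{thm: LM}, and $G$ permutes them by \eqref{eq: galois}.

\begin{Lemma}\label{lem: nef}
The class $\lambda_0:=\lambda_\cX$ is the same for all nef models $\cX$. If $\cX$ and $\cX'$ are nef, then $\lambda_0\cdot C_i=0$ for all the curves $C_i$ in \eqref{eq: formula}. Only finitely many maps $N\to M$, $v\mapsto v_\cX$, arise from nef models.
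\end{Lemma}

\begin{proof}
The class $\lambda_{\cX'}-\lambda_\cX=\sum(\lambda_\cX\cdot C_i)C_i'$ is effective, and by symmetry so is its negative. Hence all of its coefficients vanish, which proves the first two claims. The transition maps between nef models are thus isometries of $M$ that fix $\lambda_0$. There are finitely many of these, since $\lambda_0^2>0$ and $\lambda_0^\perp$ is negative definite.
\end{proof}

\begin{Proposition}\label{prop: flop}
Let $\cX$ be a nef model and $E\subset\Ybar$ an integral curve with $\lambda_0\cdot E=0$. Then there is a nef model $\cX^+$ such that
$$
v_{\cX^+}=v_\cX+(v_\cX\cdot E)\,E\qquad\text{for all }v\in N.
$$
\end{Proposition}

\begin{proof}
We use the following case of \'etale descent. Let $x$ be a closed point of a model $\cQ$ over $\Onr$, with Henselian local ring $A$. Then proper algebraic spaces over $\cQ\setminus\{x\}$ and over $A$ that agree over the punctured spectrum of $A$ glue to a proper algebraic space over $\cQ$. The same holds for morphisms.

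\medskip\noindent\emph{Step 1: contracting $E$.}
The integral curves orthogonal to $\lambda_0$ form a negative definite configuration of $(-2)$-curves. Any set of them can be contracted on $\Ybar$ to rational double points, and $\lambda_0$ descends to an ample class when all of them are contracted \cite{Art62}. So $n\lambda_0$ is globally generated and has vanishing $H^1$ for $n\gg0$. Its sections lift to $\cX$ and define a morphism to projective space. As $\cL$ is ample on $X$, the Stein factorization $c:\cX\to\cQ$ contracts these curves and is an isomorphism elsewhere.

By rationality, $R^1c_*\OO_{\Ybar}=0$. So multiplication by $\pi$ is surjective on $R^1c_*\OO_\cX$, and Nakayama's lemma gives
\begin{equation}\label{eq: rational}
R^1c_*\OO_\cX=0,\qquad\text{hence}\qquad\OO_\cQ/\pi=c_*\OO_{\Ybar}.
\end{equation}

Let $A$ be the Henselian local ring of $\cQ$ at $c(E)$, let $Z=\cX\times_\cQ\Spec A$, and let $\Phi$ be the closed fiber of $Z\to\Spec A$. For a closed point $y\in\Phi$, choose a non-unit $f\in\OO_{Z,y}^h$ that vanishes on no branch of $\Phi$. Since $A$ is Henselian, $\OO^h_{Z,y}/(f)$ is finite over $A$. The image of its spectrum in the regular space $Z$ is then an effective Cartier divisor $D_y$, finite over $A$, that meets $\Phi$ only in $y$.

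Pick one point $y\notin E$ on each component of $\Phi$ other than $E$, and let $D=\sum D_y$. As $H^1(Z,\OO_Z)=0$ and $D$ is affine, the sequence
$$
0\to\OO_Z\to\OO_Z(D)\to\OO_D(D)\to0
$$
shows that $\OO_Z(D)$ is globally generated. It has degree zero on $E$ and positive degree on the other components of $\Phi$. So the Stein factorization $Z\to Z'$ of the morphism it defines contracts only $E$. Gluing $Z'$ to $\cX\setminus\Phi$, we obtain a morphism $\cX\to\cQ'$ to a normal model, which contracts $E$ to a point $x$ and is an isomorphism elsewhere. The argument for \eqref{eq: rational} applies to it. So the special fiber of $\cQ'$ is the contraction of $E$ in $\Ybar$, and has a rational double point at $x$.

\medskip\noindent\emph{Step 2: regluing.}
Let $R$ be the Henselian local ring of $\cQ'$ at $x$. Since $R/\pi$ is Cohen--Macaulay of multiplicity two, there are $a,b\in R$ such that $R/(\pi,a,b)$ has length two. Then the normal Cohen--Macaulay domain $R$ is finite and free of rank two over the regular local ring $B=\Onr[a,b]^h$. As we are in generic characteristic $0$, this double cover has a Galois involution $\iota$.

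Put $U=\cX\times_{\cQ'}\Spec R$. Define $\cX^+\to\cQ'$ by gluing $\cQ'\setminus\{x\}$ to the composite
$$
U\longrightarrow\Spec R\overset{\iota}{\longrightarrow}\Spec R.
$$
Since $\iota$ is $\Onr$-linear, the Henselian local rings of $\cX^+$ are isomorphic over $\Onr$ to those of $\cX$. So $\cX^+$ is a smooth model.

We claim that $\cX^+\neq\cX$. Otherwise $\iota$ lifts to an automorphism of $U$, which preserves $E$. Construct $D_y\subset U$ as in Step 1, now for a point $y\in E$. Then $D_y+\iota D_y$ has positive degree on $E$. Away from $E$, this divisor is the pull-back of a divisor on $\Spec B$, and $B$ is factorial. Since $E$ has codimension two in $U$, the divisor is principal on $U$. This is a contradiction.

\medskip\noindent\emph{Step 3: the formula.}
Apply Proposition \ref{prop: formula} to $\cX$ and $\cX^+$. We have $\Gamma\subset\cX\times_{\cQ'}\cX^+$. The two maps $\Ybar\to\cQ'$ agree on a dense open set, so both are the contraction of $E$. Hence $C_i=C_i'=E$ for all $i$, and $v_{\cX^+}=v_\cX+r(v_\cX\cdot E)E$. Step 2 gives $r>0$. The transition map is an isometry and sends $E$ to $(1-2r)E$, so $r=1$. Finally, $\lambda_{\cX^+}=\lambda_0$ is nef.
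\end{proof}

\section{Proof of the criterion}\label{sec: proof}

The following proposition is the main step.

\begin{Proposition}\label{prop: key}
We have $\rk N^G\leq\rk M^G$. If equality holds, then there is a smooth model $\cX$ with $\sigma\cX=\cX$ for all $\sigma\in G$.
\end{Proposition}

\begin{proof}
Let $h\in M^G$ be the class of an ample line bundle on $Y$. Choose a basis $e_1,\dots,e_d$ of $N^G$ and real numbers $s_1,\dots,s_d$ that are linearly independent over $\QQ$, and put
$$
v=s_1e_1+\dots+s_de_d\in N^G\otimes\RR.
$$
By Lemma \ref{lem: nef}, there is a nef model $\cX$ for which $v_\cX\cdot h$ is minimal. If $E$ is an integral curve with $\lambda_0\cdot E=0$, then the flop of Proposition \ref{prop: flop} changes this number by $(v_\cX\cdot E)(E\cdot h)$. Therefore $v_\cX\cdot E\geq0$ for all such $E$.

Let $\sigma\in G$, and let $C_i,C_i'$ be the curves attached to the pair $(\cX,\sigma\cX)$. For every $w\in N^G\otimes\RR$, formulas \eqref{eq: galois} and \eqref{eq: formula} give
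\begin{equation}\label{eq: sigma}
\sigma(w_\cX)=w_{\sigma\cX}=w_\cX+\sum_{i=1}^r(w_\cX\cdot C_i)\,C_i'.
\end{equation}
Since $h$ is invariant, $\sigma(w_\cX)\cdot h=w_\cX\cdot h$, and so
\begin{equation}\label{eq: zero}
\sum_{i=1}^r(w_\cX\cdot C_i)(C_i'\cdot h)=0.
\end{equation}
We use this identity twice.

First take $w=v$. By Lemma \ref{lem: nef}, each $C_i$ is orthogonal to $\lambda_0$, so $v_\cX\cdot C_i\geq0$. As $C_i'\cdot h>0$, identity \eqref{eq: zero} forces $v_\cX\cdot C_i=0$ for all $i$. By the choice of the $s_j$, all the integers $(e_j)_\cX\cdot C_i$ vanish. Hence $\sigma$ fixes each $(e_j)_\cX$ by \eqref{eq: sigma}. Since $\sigma$ was arbitrary, $w\mapsto w_\cX$ embeds $N^G$ into $M^G$. This proves the inequality.

If the ranks are equal, then some $w\in N^G\otimes\QQ$ satisfies $w_\cX=h$. For this $w$, every term of \eqref{eq: zero} is strictly positive. So $r=0$, and $\sigma\cX=\cX$ by Proposition \ref{prop: formula}.
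\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: numerical}]
By Corollary \ref{cor: lattice} and Proposition \ref{prop: key}, the integer $t_\ell(Y)-t_\ell(X)$ is independent of $\ell$ and non-negative.

Suppose that it vanishes, and let $\cX$ be as in Proposition \ref{prop: key}. It comes from a smooth model over $\OO_L$, for some finite unramified Galois extension $L/K$. The action of $\mathrm{Gal}(L/K)$ on $X_L$ extends to that model, because this can be checked after the faithfully flat base change to $\Onr$. The action is a descent datum for the \'etale cover $\Spec\OO_L\to\Spec\OO_K$, and \'etale descent is effective for algebraic spaces. We obtain a smooth proper model of $X$ over $\OO_K$.

Conversely, a smooth model over $\OO_K$ gives an isomorphism $V_X\to V_Y$ that is $G$-equivariant by \eqref{eq: galois}. Then $t_\ell(X)=t_\ell(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
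If $X$ has a smooth model over $\OO_K$, then its $\ell$-adic cohomology is unramified for $\ell\neq p$, and the special fiber is $Y$, as noted after Lemma \ref{lem: MM}. Section \ref{subsec: comparison}, with $L=K$, now gives (2) for every $\ell\neq p$, and (3) if $p>0$.

If (2) holds for one $\ell$, then $t_\ell(X)=t_\ell(Y)$. If (3) holds, then the $\ell$-adic cohomology is unramified by Proposition \ref{prop: cris unr}, and $t_p(X)=t_p(Y)$. In both cases, $X$ has good reduction over $K$ by Theorem \ref{thm: numerical}.
\end{proof}

\end{document}
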